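\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\kk{\Bbbk}
\newcommand\one{\mathbf{1}}
\newcommand\cC{\mathcal{C}}
\newcommand\cH{\mathcal{H}}
\newcommand\cP{\mathcal{P}}
\newcommand\fh{\mathfrak{h}}
\newcommand\sQ{\mathsf{Q}}
\newcommand\sE{\mathsf{E}}
\newcommand\sP{\mathsf{P}}
\newcommand\sT{\mathsf{T}}
\newcommand\sU{\mathsf{U}}
\newcommand\mm{\mathbf{m}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
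\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title[Positivity and cancellation in Heisenberg categories]{Positivity and cancellation in higher level Heisenberg categorification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In characteristic zero, the Grothendieck ring of the level $d$ Heisenberg category $\cH^\lambda$ is the level $d$ Heisenberg algebra. We strengthen this theorem to results about the objects themselves. For $d\ge2$, the classes of objects are exactly the nonnegative combinations of the products $s_\mu^+s_\nu^-$ of Schur functions. For $d=1$, no basis has this property. In every level, an object is determined up to isomorphism by its class once the coefficients of that class are at least $d+2$. For objects built from upward strands the bound is $1$, which is optimal and gives a Quillen--Suslin theorem for degenerate affine Hecke algebras. Finally, we show that $\cH^\lambda$ is never a Krull--Schmidt category.
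\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a positive integer $d$, the Heisenberg algebra $\fh_d$ is generated by two copies of the ring of symmetric functions, whose complete symmetric functions satisfy
\[
h_n^-h_m^+=\sum_{r=0}^{\min\{m,n\}}\binom{d+r-1}{r}h_{m-r}^+h_{n-r}^-.
\]
The products of Schur functions $s_{\mu,\nu}:=s_\mu^+s_\nu^-$ form a $\Z$-basis of $\fh_d$.

Extending the level one construction of Khovanov \cite{Kho14}, Mackaay and Savage \cite{MS18} attached an idempotent complete monoidal category $\cH^\lambda$ to a dominant weight $\lambda$ of level $d$. Their main theorem \cite[Th.~4.4]{MS18} gives, in characteristic zero, an injective ring homomorphism
\begin{equation}\label{eq:gamma}
\fh_d\to K_0(\cH^\lambda),\qquad s_{\mu,\nu}\mapsto[\sQ^{\mu,\nu}],\quad\text{where }\sQ^{\mu,\nu}:=\sQ_+^\mu\sQ_-^\nu .
\end{equation}
Brundan, Savage and Webster \cite[Th.~1.1]{BSW23} then proved that \eqref{eq:gamma} is an isomorphism, as had been conjectured, and that only the zero object has class zero.

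Call an object \emph{standard} if it is isomorphic to a direct sum of objects $\sQ^{\mu,\nu}$, and call an element of $\fh_d$ \emph{effective} if it is the class of an object. Surjectivity of \eqref{eq:gamma} says that each object becomes standard after one adds some standard object to it. It does not say which classes are effective, or when a class determines an object. For the graded categories of \cite{CL12,RS17} one can appeal to the Krull--Schmidt theorem, but the endomorphism algebras of $\cH^\lambda$ are not even noetherian. The current paper addresses both questions.

Our first main result, Theorem~\ref{theo:cone}, is that for $d\ge2$
\[
\{[X]\mid X\in\cH^\lambda\}=\bigoplus_{\mu,\nu}\N\,s_{\mu,\nu}.
\]
Thus \eqref{eq:gamma} is an isomorphism of ordered rings, and the category singles out the basis $s_{\mu,\nu}$. The restriction on $d$ is necessary: in Khovanov's category the effective classes are not the $\N$-span of any basis (Proposition~\ref{prop:levelone}). There we show that they are determined, up to a bounded error, by finite-dimensional representations (Theorem~\ref{theo:asymptotic}).

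Our second main result is Theorem~\ref{theo:cancel}. Suppose that
\[
[X]=\sum_{r=0}^{\min\{n,m\}}\ \sum_{\mu\vdash n-r,\ \nu\vdash m-r}a_{\mu,\nu}\,s_{\mu,\nu}.
\]
If $a_{\mu,\nu}\ge2$ for $r=0$ and $a_{\mu,\nu}\ge d+2$ for $r>0$, then $X\cong\bigoplus(\sQ^{\mu,\nu})^{\oplus a_{\mu,\nu}}$. This holds in every level, and the bounds do not depend on $n$ or $m$. When $nm=0$ it suffices that all $a_{\mu,\nu}\ge1$. Consequently, every finitely generated projective generator over a polynomial extension of the degenerate affine Hecke algebra $H_n$ is induced from $S_n$ (Corollary~\ref{cor:serre}).

Some hypothesis of this kind is needed. By Theorem~\ref{theo:exotic}, if $m=0$ and just one coefficient vanishes, at a partition that is not a rectangle, then infinitely many nonisomorphic objects have the given class. It follows that $\sQ_+^3$ has infinitely many inequivalent decompositions into indecomposable objects. We do not know whether the bounds $2$ and $d+2$ can be lowered to $1$ when $nm>0$.

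We refine the filtration by number of strands used in \cite{Kho14,BSW23} so that each layer is governed by a commutative polynomial ring. In each layer we use general position in the manner of Serre and Bass \cite{Bas64}, together with Suslin's resultant method \cite[Ch.~III]{Lam06}. These rings have infinite Krull dimension, so the classical stable range does not apply. Two estimates replace it. A simple $H_n$-module that moves in a $j$-dimensional family has at least $j$ distinct $S_n$-constituents. Also, cups pair with caps by a Hankel matrix of bubbles, and Hankel matrices of rank $k$ depend on at most $2k$ parameters. Our nonstandard objects are analogues of the nontrivial equivariant vector bundles of Schwarz \cite{Sch89}, Masuda and Petrie \cite{MP95} and, for $S_3$, Freudenburg and Moser-Jauslin \cite{FMJ02}.

Sections~\ref{sec:diagram} and~\ref{sec:hecke} contain what we need about $\cH^\lambda$ and $H_n$. The filtration is constructed in Section~\ref{sec:filtration}. We treat effective classes in Section~\ref{sec:K0}, cancellation in Section~\ref{sec:cancel}, and nonstandard objects in Section~\ref{sec:exotic}. Section~\ref{sec:further} lists what remains open.

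\subsection*{Notation and conventions}
Throughout, $\kk$ is a field of characteristic zero, $\lambda=\sum_{i\in\Z}\lambda_i\omega_i$ has level $d=\sum_i\lambda_i\ge1$, and $\cH=\cH^\lambda$. We have $0\in\N$. For $\mu\vdash n$, we let $V_\mu$ be the Specht module and $e_\mu\in\kk S_n$ a corresponding primitive idempotent. A \emph{point} of a commutative $\kk$-algebra $R$ is a homomorphism $\xi\colon R\to K$ to an algebraically closed extension field of $\kk$, and $\dim\xi$ is the transcendence degree of $\xi(R)$ over $\kk$. The dimension of a scheme of finite type over $\kk$ is the largest dimension of one of its points.

\section{The diagrammatic category}\label{sec:diagram}

\subsection{Definition and known results}
The category $\cH$ is the idempotent completion of an additive monoidal category generated by $\sQ_+$ and $\sQ_-$. Morphisms are linear combinations of oriented planar diagrams with dots, up to isotopy and the relations \cite[(2.3)--(2.9)]{MS18}. These relations involve $\lambda$ only through $d$ and $\sum_ii\lambda_i$. Dots and crossings on $\sQ_+^n$ satisfy the relations of the degenerate affine Hecke algebra $H_n=\kk[x_1,\dots,x_n]\otimes\kk S_n$, in which $s_ix_i=x_{i+1}s_i-1$ and $s_ix_j=x_js_i$ for $j\ne i,i+1$. We have $\sQ_\pm^\mu=(\sQ_\pm^{|\mu|},e_\mu)$.

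Set $\sE_{n,m}=\sQ_+^n\sQ_-^m$. Let $\cH_{n,m}$ be the full subcategory of summands of direct sums of the $\sE_{n-r,m-r}$, $r\ge0$, and let $\fh(n,m)$ be the span of the $s_{\mu,\nu}$ whose \emph{size} $(|\mu|,|\nu|)$ is of the form $(n-r,m-r)$, $r\ge0$. Let
\[
\iota\colon\sE_{n,m}\to\sE_{n+1,m+1},\qquad\pi\colon\sE_{n+1,m+1}\to\sE_{n,m}
\]
be the cup and cap in the \emph{middle region}, between the upward and the downward strands. Let $y_j$ be the counterclockwise bubble with $d+j$ dots and $z_j$ the clockwise bubble with $j$ dots. Then $y_{-1}=1$ and $y_0\in\kk$. Put $y(u)=\sum_{j\ge-1}y_ju^{-d-j-1}$ and $z(u)=\sum_{j\ge0}z_ju^{-j-1}$. Besides the injectivity of \eqref{eq:gamma}, we use the following facts.

\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item\label{F1} $\cH=\bigoplus_{c\in\Z}\cH_c$, where $\cH_c$ is the union of the $\cH_{n,m}$ with $n-m=c$. See \cite[Cor.~2.8]{MS18}.

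\item\label{F2} $\Pi:=\End(\one)$ is the polynomial ring $\kk[y_1,y_2,\dots]$. For each oriented matching of given endpoints, choose a diagram in which strands have no self-intersections, cross each other at most once, and have at most one critical point. Adding dots at a chosen point of each strand gives a basis of the morphism space over $\Pi$, acting in the rightmost region. See \cite[Prop.~2.16]{MS18}, \cite[Th.~1.6]{Bru18} and \cite[\S6]{BSW23}.

\item\label{F3} The series $y(u)^{-1}+z(u)$ is a polynomial in $u$. If $x$ is the dot on $\sQ_+$, then
$\id_{\sQ_+}\otimes\, y(u)=\bigl(y(u)\otimes\id_{\sQ_+}\bigr)\bigl(1-(u-x)^{-2}\bigr)$.
These are the infinite Grassmannian and bubble slide relations. See \cite[Lem.~2.11, 2.12]{MS18} and \cite[Th.~1.3]{Bru18}.
\end{enumerate}

By \ref{F3}, $z_j-y_{d+j}$ is a polynomial in $y_1,\dots,y_{d+j-1}$. Hence $\Pi$ is the union of the polynomial rings
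\[
\Pi_j:=\kk[y_1,\dots,y_{d-1},z_0,\dots,z_j].
\]

\subsection{Morphism spaces}
Let $H_{n,m}=H_n\otimes H_m$ and $A_{n,m}=H_{n,m}\otimes\Pi$. We identify $H_m$ with its opposite by the map fixing the generators. By \ref{F2} and rotation, $\End(\sQ_-^m)=H_m\otimes\Pi$, with $\Pi$ acting on the left. So \ref{F2} shows that $A_{n,m}$ is a subalgebra of $\End(\sE_{n,m})$, \emph{with $\Pi$ acting in the middle region}.

Every matching can be drawn with its caps nested in the middle and its cups nested above them. Therefore every morphism $\sE_{n,m}\to\sE_{n',m'}$ is a sum of terms
\begin{equation}\label{eq:normal}
h'\,\iota^a\pi^b\,h,\qquad h'\in A_{n',m'},\quad h\in A_{n,m}.
\end{equation}
By moving the bubbles of the rightmost region up or down, we may arrange that $h\in H_{n,m}$, or alternatively that $h'\in H_{n',m'}$.

Let $I_{n,m}\subseteq\End(\sE_{n,m})$ be the ideal of morphisms factoring through an object of $\cH_{n-1,m-1}$; it is zero if $nm=0$. The next lemma is known (see \cite[\S5]{Kho14} and \cite[\S7]{BSW23}), and we include a short proof.

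\begin{lem}\label{lem:split}
We have $\End(\sE_{n,m})=A_{n,m}\oplus I_{n,m}$.
\end{lem}

\begin{proof}
The two subspaces span by \eqref{eq:normal}. Assume $nm>0$. On any word in $\sQ_\pm$, let $p_k$ be the sum of the $k$-th powers of the dots on the upward strands, minus the same sum for the downward strands. It commutes with dots, upward crossings, cups and caps, and hence with all morphisms. By the Jacobian criterion, $p_1,\dots,p_{n+m}$ are algebraically independent on $\sE_{n,m}$. They satisfy a nonzero polynomial relation $\zeta$ on $\sE_{n-1,m-1}$, which has fewer strands. Setting variables equal to zero shows that $\zeta$ vanishes on every $\sE_{n-r,m-r}$ with $r\ge1$. So $\zeta$ annihilates $I_{n,m}$. But $\zeta$ acts on $\sE_{n,m}$ as a nonzero polynomial in the dots, which is not a zero divisor in $A_{n,m}$.
\end{proof}

On $\sE_{n+1,m+1}$, let $x$ be the dot on the innermost upward strand, $x'$ the dot on the next upward strand, and $\sigma$ the crossing of these two strands. Define $\bar x,\bar x',\bar\sigma$ in the same way for the downward strands. We omit $\sigma$ if $n=0$ and $\bar\sigma$ if $m=0$. Since $S_{n+1}=S_n\cup S_n\sigma S_n$, the algebra $H_{n+1,m+1}$ is spanned by the elements
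\[
h=h_1x^k\bar x^lwh_2,\qquad h_1,h_2\in H_{n,m},\quad w\in\{1,\sigma,\bar\sigma,\sigma\bar\sigma\}.
\]
Set $T_j(w)=\pi x^jw\iota$ and $T(w)=\sum_jT_j(w)u^{-j-1}$. As $\pi x=\pi\bar x$, for such $h$ we have
\begin{equation}\label{eq:partialtrace}
\pi x^jh\iota=h_1T_{j+k+l}(w)h_2.
\end{equation}
The Hecke relations give $(u-x)^{-1}\sigma=\bigl(\sigma\pm(u-x)^{-1}\bigr)(u-x')^{-1}$, and likewise with bars; the signs will not matter. Therefore $T(1)=z(u)$ and
\begin{equation}\label{eq:recursion}
\begin{aligned}
T(\bar\sigma)&=\bigl(T_0(\bar\sigma)\pm z(u)\bigr)(u-\bar x')^{-1},\\
T(\sigma w)&=\bigl(T_0(\sigma w)\pm T(w)\bigr)(u-x')^{-1},\qquad w\in\{1,\bar\sigma\}.
\end{aligned}
\end{equation}

\begin{lem}\label{lem:growth}
For each $p\colon\sE_{n,m}\to\sE_{n+1,m+1}$, there is $C\in\N$ such that
\[
\pi x^jp\in H_{n,m}\otimes\Pi_{j+C}+I_{n,m}\quad\text{for all }j\in\N.
\]
\end{lem}

\begin{proof}
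By \eqref{eq:normal}, we may assume that $p=h\iota a$ with $h\in H_{n+1,m+1}$ and $a\in A_{n,m}$. Modulo $I_{n,m}$, the elements $a$ and $T_0(w)$ involve finitely many bubbles. By \eqref{eq:recursion}, the only further bubbles in $T_j(w)$ are $z_0,\dots,z_j$. Now apply \eqref{eq:partialtrace}.
\end{proof}

\section{Degenerate affine Hecke algebras}\label{sec:hecke}

We refer to \cite{Kle05} for the basic properties of $H_n$. It is a finite module over its center, the ring of symmetric polynomials. So its simple modules are finite dimensional, over any extension field of $\kk$.

\subsection{A chain of quotients}
For partitions of $n$, write $\alpha\prec\mu$ if $\alpha$ is lexicographically larger than $\mu$. Thus $(n)$ comes first, and $\alpha\prec\mu$ whenever $\alpha$ strictly dominates $\mu$. Define
\[
B_\mu=e_\mu H_ne_\mu\Big/\sum_{\alpha\prec\mu}e_\mu H_ne_\alpha H_ne_\mu.
\]
Let $\mu'$ be the transpose of $\mu$, and let $\ell=\mu_1$. Let $H_{\mu'_1}\otimes\dots\otimes H_{\mu'_\ell}$ act on $\kk[t_1,\dots,t_\ell]$, with simple transpositions acting by $-1$ and the dots of the $j$-th factor by $t_j,t_j-1,\dots$. Let $M_\mu$ be the induced $H_n$-module. By Young's rule, $e_\alpha M_\mu=0$ for $\alpha\prec\mu$, and $e_\mu M_\mu$ is free of rank one over $\kk[t_1,\dots,t_\ell]$. The action on $e_\mu M_\mu$ gives a homomorphism
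\[
\phi_\mu\colon B_\mu\to\kk[t_1,\dots,t_\ell].
\]
The graded version of the next result belongs to the theory of global Weyl modules and Kato modules \cite{CP01,Kat17,FKM}. The argument with Garland's identity is that of Chari and Pressley.

\begin{prop}\label{prop:polynomial}
The algebra $B_\mu$ is a commutative polynomial ring in $\mu_1$ variables, and $\phi_\mu$ is injective.
\end{prop}

\begin{proof}
Define $B_\mu^0$ and $\phi_\mu^0$ in the same way for $H^0=\gr H_n=\kk[x_1,\dots,x_n]\rtimes S_n$ and the module $\gr M_\mu$. We first prove the result for these.

Let $N=n+1$, and consider the projective $H^0$-module $\cP=(\kk^N[x])^{\otimes n}$. Its endomorphism algebra consists of the symmetric tensors in $\mathrm{Mat}_N(\kk[x])^{\otimes n}$. These are spanned by the tensors $a^{\otimes n}$, so Newton's identities show that they form a quotient of $U(\mathfrak{gl}_N[x])$. The weight space $\cP_\gamma$ is induced from the permutation module of type $\gamma$.

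Work modulo morphisms that factor through direct sums of the $H^0e_\alpha$, $\alpha\prec\mu$. By Young's rule, $\cP_\mu\cong H^0e_\mu$, and $\cP_\gamma=0$ if the decreasing rearrangement of $\gamma$ strictly dominates $\mu$. The $\mathfrak{gl}_N[x]$-module $\Hom(\cP_\mu,\cP)$ is generated by the inclusion $v$, and it follows that
\[
(E_{ij}\otimes x^k)v=0\quad(i<j),\qquad (E_{i+1,i}\otimes1)^rv=0\quad(r>\mu_i-\mu_{i+1}).
\]
By the PBW theorem, its weight space $\End(\cP_\mu)\cong(B_\mu^0)^{\mathrm{op}}$ is generated as an algebra by the commuting elements $E_{ii}\otimes x^k$. Those with $i=N$ act by zero, and those with $k=0$ by scalars. Garland's identity \cite{Gar78}, \cite[Lem.~1.3]{CP01} states that, for a vector $v$ killed by $E_{i,i+1}\otimes\kk[x]$, the vector $(E_{i,i+1}\otimes x)^r(E_{i+1,i}\otimes1)^rv$ is $(-1)^r(r!)^2\Lambda_{i,r}v$, where
\[
\sum_{r\ge0}\Lambda_{i,r}u^r=\exp\Bigl(-\sum_{k\ge1}\bigl((E_{ii}-E_{i+1,i+1})\otimes x^k\bigr)\frac{u^k}{k}\Bigr).
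\]
Hence $B_\mu^0$ is commutative and is generated by the $\ell$ homogeneous elements $\Lambda_{i,r}$ with $1\le r\le\mu_i-\mu_{i+1}$. On the other hand, $\phi_\mu^0$ sends $\sum_ix_i^k$ to $\sum_j\mu'_jt_j^k$, so its image has transcendence degree $\ell$. The generators are therefore algebraically independent, and $\phi_\mu^0$ is injective.

Finally, $\phi_\mu^0$ is the composite of a surjection $B_\mu^0\to\gr B_\mu$ with $\gr\phi_\mu$. So $\gr B_\mu=B_\mu^0$ and $\phi_\mu$ is injective. Thus $B_\mu$ is commutative, and it is freely generated by lifts of the generators of $B_\mu^0$.
\end{proof}

\subsection{Simple modules}
By the \emph{constituents} of a module we mean the Specht modules occurring in its restriction to $S_n$. The usual correspondence $L\mapsto e_\mu L$ identifies the simple $K\otimes H_n$-modules whose first constituent is $V_\mu$ with the points $B_\mu\to K$. For such a module, $\dim e_\mu L=1$.

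For $n\ge1$, the element $t=\frac1n\sum_ix_i$ is central and $H_n=H'_n[t]$, where $H'_n$ is generated by $S_n$ and the $x_i-t$. Correspondingly, $B_\mu=B'_\mu[t]$. The algebra $H_n'$ and the domain $B'_\mu$ are finite over the center $Z'_n$ of $H'_n$. We set $H'_0=B'_\varnothing=\kk$.

\begin{lem}\label{lem:constituents}
A simple $K\otimes H'_n$-module $L$ with central character $\chi\colon Z'_n\to K$ has at least $\dim\chi+1$ pairwise nonisomorphic constituents.
\end{lem}

\begin{proof}
Assume $n\ge1$, and let $t$ act by zero. The generalized weights of $L$ are permutations of one tuple $(a_1,\dots,a_n)$ with sum zero. Suppose its entries lie in exactly $j$ cosets of $\Z$ in $K$, with $n_l$ entries in the $l$-th coset. Then $\dim\chi\le j-1$.

Decompose $L$ according to the sequence of cosets of a weight. The intertwiner $s_i(x_i-x_{i+1})+1$ has square $1-(x_i-x_{i+1})^2$. So it gives an isomorphism between two pieces whose sequences differ by exchanging distinct adjacent terms, and all pieces have the same dimension. The piece $L'$ with increasing sequence is a module over $H_{n_1}\otimes\dots\otimes H_{n_j}$. The module induced from $L'$ surjects onto $L$, and comparing dimensions shows that it is isomorphic to $L$.

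The character of $L$ thus contains a product $s_{\alpha^1}\cdots s_{\alpha^j}$ with all $\alpha^l$ nonempty. By the Littlewood--Richardson rule, this product contains the Schur functions of the partitions
\[
(\alpha^1+\dots+\alpha^i)\cup\alpha^{i+1}\cup\dots\cup\alpha^j,\qquad1\le i\le j.
\]
These have different numbers of rows.
\end{proof}

For a finitely generated projective right $H_n$-module $X$ and a left module $L$, write $L(X)=X\otimes_{H_n}L$. We use the same notation for morphisms, and over $H_n'$.

\begin{lem}\label{lem:det}
Let $g$ be an automorphism of $X$. For finite-dimensional $K\otimes H_n$-modules $L$, the scalar $\det L(g)$ depends only on the restriction of $L$ to $S_n$.
\end{lem}

\begin{proof}
For $a\in K^{\mu_1}$, let $M_\mu(a)$ be the specialization of $M_\mu$. Each $t_j$ is integral over the image of the center, and $\phi_\mu$ is injective. So every point $B_\mu\to K$ comes from some $a$. The corresponding simple module occurs once in $M_\mu(a)$, and the other composition factors have later first constituents. By descending induction on $\mu$, the classes of the $M_\mu(a)$ span the Grothendieck group of finite-dimensional modules.

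The map $L\mapsto\det L(g)$ is a homomorphism from this group to $K^\times$. Its value on $M_\mu(a)$ is independent of $a$, because $\det M_\mu(g)$ is a unit in a polynomial ring. The $S_n$-characters of the $M_\mu(a)$ for distinct $\mu$ are linearly independent. So a virtual module with zero restriction to $S_n$ is a combination of differences $[M_\mu(a)]-[M_\mu(a')]$, and has determinant one.
\end{proof}

\section{A filtration and its layers}\label{sec:filtration}

\subsection{Definition}
Fix $c\in\Z$. List the objects $\sQ^{\mu,\nu}$ of $\cH_c$ as $\sP_1,\sP_2,\dots$, ordering first by increasing size, then by $\prec$ on $\mu$, and then by $\prec$ on $\nu$. Let $\cC_i$ be the quotient of $\cH_c$ by the morphisms that factor through direct sums of copies of $\sP_1,\dots,\sP_{i-1}$. Then $\cC_1=\cH_c$. Since each $\sE_{n,m}$ is standard, any given object is zero in $\cC_i$ for large $i$.

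\begin{lem}\label{lem:layer}
If $\sP_i=\sQ^{\mu,\nu}$, then $\End_{\cC_i}(\sP_i)=B_\mu\otimes B_\nu\otimes\Pi$. In the idempotent completion of $\cC_i$, every summand of a direct sum of copies of $\sP_i$ is itself such a direct sum.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:split}, killing the objects of smaller size leaves $e_\mu H_ne_\mu\otimes e_\nu H_me_\nu\otimes\Pi$. Killing the $\sQ^{\alpha,\beta}$ with $\alpha\prec\mu$ and $\beta$ arbitrary replaces the first factor by $B_\mu$. Killing the $\sQ^{\mu,\beta}$ with $\beta\prec\nu$ then replaces the second by $B_\nu$. The result is a polynomial ring by Proposition~\ref{prop:polynomial}. An idempotent matrix over it involves finitely many variables. So the last claim follows from the Quillen--Suslin theorem \cite{Qui76,Sus76}, that finitely generated projective modules over $\kk[t_1,\dots,t_\ell]$ are free.
\end{proof}

The next proof uses a familiar way of lifting isomorphisms from a quotient category; compare \cite[\S2]{BSW23}.

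\begin{lem}\label{lem:lift}
If $X\cong Y$ in $\cC_{i+1}$, then $X\oplus\sP_i^{\oplus a}\cong Y\oplus\sP_i^{\oplus b}$ in $\cC_i$ for some $a,b\in\N$, and
\[
[X]-[Y]\in(b-a)[\sP_i]+\sum_{j<i}\Z[\sP_j].
\]
In particular, $a=b$ if $[X]=[Y]$.
\end{lem}

\begin{proof}
Lift mutually inverse isomorphisms to $f\colon X\to Y$ and $g\colon Y\to X$. In $\cC_i$ we have $1-gf=g'f'$ for some $f'\colon X\to\sP_i^{\oplus b}$ and $g'\colon\sP_i^{\oplus b}\to X$. So $(f,f')\colon X\to Y\oplus\sP_i^{\oplus b}$ is a split monomorphism. The complementary idempotent vanishes in $\cC_{i+1}$. Its image is therefore a summand of a direct sum of copies of $\sP_i$, and Lemma~\ref{lem:layer} gives the first claim. The second follows by induction on $i$, and the third from the injectivity of \eqref{eq:gamma}.
\end{proof}

\begin{cor}\label{cor:leading}
Let $0\ne X\in\cH_c$, and let $i$ be maximal with $X\ne0$ in $\cC_i$. Then $X$ is a summand of a direct sum of copies of $\sP_1,\dots,\sP_i$. For some $b\ge1$, we have $X\cong\sP_i^{\oplus b}$ in $\cC_i$ and $[X]\in b[\sP_i]+\sum_{j<i}\Z[\sP_j]$.
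\end{cor}

\begin{proof}
The first claim restates that $X=0$ in $\cC_{i+1}$. The others follow from Lemmas~\ref{lem:layer} and~\ref{lem:lift}.
\end{proof}

This recovers the theorem of \cite{BSW23} for $\cH$, and from now on we identify $K_0(\cH)$ with $\fh_d$. The same argument within $\cH_{n,m}$ gives $K_0(\cH_{n,m})=\fh(n,m)$. By \ref{F1} and Corollary~\ref{cor:leading}, an object lies in $\cH_{n,m}$ if and only if its class lies in $\fh(n,m)$.

\subsection{Gram matrices}\label{subsec:gram}
Fix $\sP=\sP_i=\sQ^{\mu,\nu}$ of size $(n,m)$, and work in $\cC_i$. Set
\[
R=B'_\mu\otimes B'_\nu,\qquad B^{(N)}=B_\mu\otimes B_\nu\otimes\Pi_{2N-2},\qquad B=\End_{\cC_i}(\sP).
\]
Then $R$ is a finitely generated domain, $B$ is a polynomial ring over $R$, and $B=\bigcup_NB^{(N)}$. A \emph{Gram matrix} of an object $Y$ is a composite
\[
G\colon\sP^{\oplus r}\xrightarrow{\ \mm\ }Y\xrightarrow{\ \mm'\ }\sP^{\oplus r'},
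\]
viewed as a matrix over $B$. Let $\sU_{n,m}=\bigoplus_{\alpha\vdash n,\,\beta\vdash m}\sQ^{\alpha,\beta}$.

\begin{lem}\label{lem:gram}
Let $Y$ be a direct sum of objects $\sQ^{\alpha,\beta}$ of size $(n,m)$, each occurring at least once. Then $Y$ has a Gram matrix $G=\mm'\mm$ with entries in $R$ such that every morphism $\sP\to Y$ factors through $\mm$, every morphism $Y\to\sP$ factors through $\mm'$, and
\begin{equation}\label{eq:large}
\rk\xi(G)>\dim\xi\quad\text{for every point $\xi$ of $R$.}
\end{equation}
\end{lem}

\begin{proof}
Choose finite sets of $Z'_n$-module generators of $e_\alpha H'_ne_\mu$ and $e_\mu H'_ne_\alpha$, and do the same for $\beta$ and $\nu$. Take their tensor products as the components of $\mm$ and $\mm'$ on each summand $\sQ^{\alpha,\beta}$. The factorization properties follow from Lemma~\ref{lem:split}.

A point $\xi$ of $R$ determines simple modules $L_1$ and $L_2$ over $K\otimes H'_n$ and $K\otimes H'_m$, with central characters $\chi_1$ and $\chi_2$. By the density theorem, the generators chosen for $\alpha$ span $\Hom_K(e_\mu L_1,e_\alpha L_1)$ and $\Hom_K(e_\alpha L_1,e_\mu L_1)$, and similarly for $\beta$. So the block of $\xi(G)$ belonging to $\sQ^{\alpha,\beta}$ has rank $\dim e_\alpha L_1\cdot\dim e_\beta L_2$. By Lemma~\ref{lem:constituents},
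\[
\rk\xi(G)\ge(\dim\chi_1+1)(\dim\chi_2+1)>\dim\chi_1+\dim\chi_2\ge\dim\xi.\qedhere
\]
\end{proof}

Let $\sT=\sQ_+^\mu\sQ_+\sQ_-\sQ_-^\nu$. The branching rule is multiplicity free, so $\sT$ is a summand of $\sU_{n+1,m+1}$. The morphisms $x^j\iota\colon\sP\to\sT$ and $\pi x^j\colon\sT\to\sP$, for $0\le j<N$, show that the Hankel matrix
\[
Z_N=(z_{j+k})_{0\le j,k<N}
\]
is a Gram matrix of $\sT$.

\begin{lem}\label{lem:hankel}
For every point $\xi$ of $B^{(N)}$, we have
\[
\dim\xi\le\dim(\xi|_R)+d+1+2\rk\xi(Z_N).
\]
\end{lem}

\begin{proof}
Over $R$, the algebra $B^{(N)}$ is generated by $y_1,\dots,y_{d-1}$, at most two variables $t$, and the entries of $Z_N$. So we need only the classical fact that the cone of $N\times N$ Hankel matrices of rank at most $k$ has dimension at most $2k$. This is clear for $k=N$. For $k<N$, consider the subspace of codimension $2k$ where the first $k$ and the last $k$ of $z_0,\dots,z_{2N-2}$ vanish. For a nonzero matrix in this subspace, the first nonzero antidiagonal has length greater than $k$, and gives an invertible triangular submatrix of that size. So the cone meets the subspace only at the origin.
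\end{proof}

\section{The Grothendieck ring}\label{sec:K0}

Let $H_k^\lambda$ be the quotient of $H_k$ by the ideal generated by $\prod_i(x_1-i)^{\lambda_i}$, with $H_0^\lambda=\kk$. By \cite[Th.~6.7]{MS18}, the category $\cH$ acts on $\bigoplus_kH_k^\lambda\textup{-mod}$. The objects $\sQ_+$ and $\sQ_-$ act by induction and restriction, and crossings of like-oriented strands act by multiplication by simple transpositions.

\subsection{Higher level}

\begin{theo}\label{theo:cone}
If $d\ge2$, an element of $\fh_d$ is effective if and only if all its coefficients in the basis $s_{\mu,\nu}$ are nonnegative.
\end{theo}

\begin{proof}
Standard objects realize all such elements. For the converse, we may assume that $\lambda_i,\lambda_j>0$ for some $i\ne j$. Indeed, replacing $d\omega_i$ by $\omega_{i-1}+(d-2)\omega_i+\omega_{i+1}$ does not change $\cH$.

Fix $(\mu,\nu)$ of size $(n,m)$. Make $V_\mu$ an $H_n^\lambda$-module by letting $x_k$ act as $i$ plus the $k$-th Jucys--Murphy element. Make $V_\nu$ an $H_m^\lambda$-module in the same way, using $j$. On $\cH_{n-m}$, define the additive functor
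\[
\Phi(X)=\Hom_{H_n^\lambda}(X\cdot V_\nu,V_\mu).
\]
If $b>m$, then $\Phi(\sE_{a,b})=0$. If $b\le m$, Frobenius reciprocity gives
\[
\Phi(\sE_{a,b})=\Hom_{H_{m-b}^\lambda}(V_\nu,V_\mu).
\]
This is zero for $b<m$, since $x_1$ acts by $j$ on $V_\nu$ and by $i$ on $V_\mu$. For $b=m$ it is $\Hom_\kk(V_\nu,V_\mu)$ with its natural action of $S_n\times S_m$. Therefore $\dim\Phi(\sQ^{\alpha,\beta})=\delta_{\alpha,\mu}\delta_{\beta,\nu}$. So the coefficient of $s_{\mu,\nu}$ in $[X]$ is $\dim\Phi(X)\ge0$.
\end{proof}

\subsection{Level one}

\begin{prop}\label{prop:levelone}
If $d=1$, then $1-[\sE_{1,1}]+[\sE_{2,2}]$ is effective, and the effective classes are not the $\N$-span of any basis of $\fh_1$.
\end{prop}

\begin{proof}
For $d=1$, relation \cite[(2.6)]{MS18} writes the identity of $\sQ_-\sQ_+$ as a double crossing plus a cap followed by a cup. Rotating it through a right angle gives
\[
\iota\pi=\pi\sigma\bar\sigma\iota+\id\quad\text{in }\End(\sE_{1,1}).
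\]
So the identity of $\sE_{1,1}$ factors through $\one\oplus\sE_{2,2}$, which proves the first claim.

If the effective classes were the $\N$-span of a basis, we could write $[\sE_{1,1}]=f+g$ with $f$, $1-f$, $g$ and $[\sE_{2,2}]-g$ all effective. Corollary~\ref{cor:leading} forces $f\in\{0,1\}$. But $[\sE_{1,1}]-1$ is not effective, since it sends the $H_0^\lambda$-module $\kk$ to a virtual module of dimension $-1$. Neither is $[\sE_{2,2}]-[\sE_{1,1}]$, which does the same to the module $H_1^\lambda\cong\kk$.
\end{proof}

A \emph{finite-dimensional representation} of $\cH_{n,m}$ is a $\kk$-linear functor $F$ to finite-dimensional vector spaces over an extension field. It induces a homomorphism $\dim F\colon\fh(n,m)\to\Z$, which is nonnegative on effective classes. We will prove an approximate converse.

\begin{rem}\label{rem:top}
For $(\mu,\nu)$ of size exactly $(n,m)$, the coefficient of $s_{\mu,\nu}$ is of the form $\dim F$. Indeed, Lemma~\ref{lem:split} gives a quotient functor from $\cH_{n,m}$ to projective right $A_{n,m}$-modules. Tensor with $V_\mu\otimes V_\nu$, on which the dots act by Jucys--Murphy elements and $y_1,y_2,\dots$ act by zero.
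\end{rem}

Further representations come from Section~\ref{subsec:gram}. For a point $\xi\colon B\to K$, let $L_\xi(Y)$ be the quotient of $\Hom_{\cC_i}(\sP,Y)\otimes_BK$ by the common kernel of the functionals $\xi(g\circ-)$, for $g\colon Y\to\sP$. This is a functor of $Y$, and $\dim L_\xi(Y)$ is the supremum of the ranks at $\xi$ of the Gram matrices of $Y$.

\begin{lem}\label{lem:finite}
If the ranks of the matrices $\xi(Z_N)$ are bounded, then $L_\xi(Y)$ is finite dimensional for every $Y$.
\end{lem}

\begin{proof}
It suffices to treat $F_r=L_\xi(\sE_{n+r,m+r})$, where $(n,m)$ is the size of $\sP$. The space $F_0$ is nonzero, and it is finite dimensional by Lemma~\ref{lem:gram}. By Kronecker's theorem on Hankel matrices, $\xi(z(u))$ is a rational function of $u$. Bubbles in the leftmost region commute with all morphisms, so there $y(u)$ acts on every $F_r$ by the same scalar series. This series is rational, by \ref{F3} applied on $F_0$.

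Suppose that $F_r$ is finite dimensional. By \ref{F3} again, the middle series $z(u)$ acts on $F_r$ by a rational function. By \eqref{eq:recursion}, so do all the $T(w)$. The sequences $T_j(w)$ therefore satisfy a common linear recurrence on $F_r$. By \eqref{eq:partialtrace}, there is a nonzero polynomial $\theta$ such that $\pi\theta(x)h\iota$ vanishes on $F_r$ for all $h\in H_{n+r+1,m+r+1}$.

By \eqref{eq:normal}, the subspaces $h\iota F_r$ span $F_{r+1}$, so $\pi\theta(x)$ vanishes on $F_{r+1}$. Also by \eqref{eq:normal}, the maps $\pi x^jw\colon F_{r+1}\to F_r$, for $j\in\N$ and $w\in S_{n+r+1}\times S_{m+r+1}$, have no common kernel. The finitely many with $j<\deg\theta$ span the others. So $F_{r+1}$ is finite dimensional.
\end{proof}

\begin{theo}\label{theo:asymptotic}
For all $d\ge1$ and $n,m\in\N$, there is a standard object $W\in\cH_{n,m}$ such that the following are equivalent for $f\in\fh(n,m)$:
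\begin{enumerate}[label=\textup{(\alph*)}]
\item $\dim F(f)\ge0$ for every finite-dimensional representation $F$ of $\cH_{n,m}$;
\item $kf+[W]$ is effective for every $k\ge1$.
\end{enumerate}
\end{theo}

\begin{proof}
Letting $k\to\infty$ shows that (b) implies (a). For the converse, it suffices to treat $k=1$ with $W$ independent of $f$. By descending induction on $i$, we construct $X_i\in\cH_{n,m}$ and a standard object $W_i$, independent of $f$, such that
\[
[X_i]\equiv f+[W_i]\pmod{[\sP_1],\dots,[\sP_{i-1}]}.
\]
We start at the first $\sP_i$ of size $(n,m)$. By Remark~\ref{rem:top}, we can take $X_i$ standard and $W_i=0$.

Now let $\sP=\sP_i$ have smaller size, and use the notation of Section~\ref{subsec:gram} for it. Put $e=\dim R+d+1$, $D=\sT^{\oplus3}\oplus\sP^{\oplus e}$ and $W_i=W_{i+1}\oplus D$. Modulo earlier terms, $[X_{i+1}]\equiv f+[W_{i+1}]+a[\sP]$ for some $a\in\Z$. If $a\le0$, take $X_i=X_{i+1}\oplus D\oplus\sP^{\oplus(-a)}$.

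Suppose $a>0$. If $\xi$ is a point of $B$ with $\rk\xi(Z_N)<a$ for all $N$, then Lemma~\ref{lem:finite} and (a) give $\dim L_\xi(X_{i+1})\ge a$. So the $a\times a$ minors of the $Z_N$ and of the Gram matrices of $X_{i+1}$ generate the unit ideal of $B$. Finitely many of them suffice. Hence there are an $N$ and a Gram matrix $G_0$ of $X_{i+1}$ over $B^{(N)}$ such that, at every point of $B^{(N)}$, one of $G_0$ and $Z_N$ has rank at least $a$. By Lemma~\ref{lem:hankel}, the Gram matrix $G=G_0\oplus Z_N^{\oplus3}\oplus1_e$ of $X_{i+1}\oplus D$ satisfies
\[
\rk\xi(G)\ge a+\dim\xi\quad\text{for every point $\xi$ of $B^{(N)}$.}
\]

Let $G$ have $r$ columns. Among $r\times a$ matrices $q$, the condition $\rk(\xi(G)q)<a$ has codimension $\rk\xi(G)-a+1>\dim\xi$. So the pairs $(\xi,q)$ satisfying it form a closed set of dimension less than $ra$. Choose $q$ over $\kk$ outside its projection. Then $Gq$ has rank $a$ at every point, so it has a left inverse. Thus $\sP^{\oplus a}$ is a retract of $X_{i+1}\oplus D$ in $\cC_i$. As in Lemma~\ref{lem:lift}, it is a summand in $\cH$ of $X_{i+1}\oplus D\oplus S$, where $S$ is a direct sum of copies of $\sP_1,\dots,\sP_{i-1}$. Let $X_i$ be a complement. This completes the induction, and we take $W=W_1$.
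\end{proof}

\section{Cancellation}\label{sec:cancel}

\subsection{Unimodular vectors}
In this subsection, $R$ is any finitely generated commutative domain over $\kk$, and $G$ is an $r'\times r$ matrix over $R$.

\begin{lem}\label{lem:general}
Let $\ell\in\N$, and suppose that $\dim\xi<\rk\xi(G)+\ell$ for every point $\xi$ of $R$. Given $g\in R^{r'}$ and $b\in R$, there is $q\in\kk^r$ such that every point with $\xi(g+bGq)=0$ and $\xi(b)\ne0$ has $\dim\xi<\ell$. In particular, there are no such points if $\ell=0$.
\end{lem}

\begin{proof}
Let $\Sigma\subseteq\Spec R[b^{-1}]\times\mathbb A^r$ be defined by $g+bGq=0$. Its fibre over $\xi$ is empty or an affine space of dimension $r-\rk\xi(G)$. So $\dim\Sigma<r+\ell$. Over a dense open subset of $\mathbb A^r$, the fibres of $\Sigma$ are therefore empty or of dimension less than $\ell$. This subset meets $\kk^r$.
\end{proof}

Let $\tilde G=G\oplus(1)$. For a commutative $R$-algebra $S$, let $\Gamma(S)$ be the set of invertible matrices of the form $1+C\tilde G$, with $C$ a matrix over $S$. It is a subgroup of $\mathrm{GL}_{r+1}(S)$, since $g=1+C\tilde G$ has inverse $1-g^{-1}C\tilde G$. Call a column $v=(p,b)\in S^r\oplus S$ \emph{admissible} if the entries of $\tilde Gv$ generate the unit ideal. The group $\Gamma(S)$ preserves admissibility, and it contains the operations
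\begin{equation}\label{eq:moves}
(p,b)\mapsto(p+bq,b),\qquad(p,b)\mapsto(p,b+\rho Gp),
\end{equation}
for any column $q$ and row $\rho$. The next lemma adapts Suslin's resultant argument \cite[Ch.~III]{Lam06} to this group.

\begin{lem}\label{lem:suslin}
If $v(t)=(p,b)$ is admissible over $R[t]$ and $b$ is monic of positive degree, then $v(0)\in\Gamma(R[t])\,v(t)$.
\end{lem}

\begin{proof}
Let $\mathfrak a$ be the set of $a\in R$ with $v(t+au)\in\Gamma(R[t,u])\,v(t)$. Substituting for $t$ and $u$ shows that $\mathfrak a$ is an ideal. It suffices to show that it lies in no maximal ideal $\mathfrak m$, for then we can take $a=1$ and $u=-t$.

Modulo $\mathfrak m$, the vector $Gp$ is nonzero at each root of $b$. Since $\kk$ is infinite, there is a row $\rho$ over $\kk$ such that $f=\rho Gp$ is coprime to $b$ modulo $\mathfrak m$. Their resultant $c$ is not in $\mathfrak m$, and $c=\alpha f+\beta b$ for some $\alpha,\beta\in R[t]$. Also, $\delta:=\rho G\epsilon\notin\mathfrak m$ for some standard basis vector $\epsilon$. Put
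\[
E=\begin{pmatrix}\epsilon&0\\0&\delta\end{pmatrix},\qquad
F=\begin{pmatrix}\rho G&0\\0&1\end{pmatrix},\qquad
\Theta=\begin{pmatrix}f&-\beta\\b&\alpha\end{pmatrix}.
\]
Then $FE=\delta\cdot1$, the first column of $\Theta$ is $Fv$, and $\det\Theta=c$. Let a prime denote the substitution $t\mapsto t+c^2\delta u$. We have $\Theta'\Theta^{-1}=1+c\delta D$ for a matrix $D$ over $R[t,u]$. The matrix $\Theta'\Theta^{-1}$ has determinant one and sends $Fv$ to $Fv'$.

Let $g=1+cEDF$. Then $\det g=\det(1+c\delta D)=1$, so $g\in\Gamma(R[t,u])$. Moreover, $Fgv=Fv'$ and $gv\equiv v\equiv v'$ modulo $c$. Hence $v'-gv=cw$ with $Fw=0$. The unipotent matrix $g_1=1+w(\alpha',\beta')F$ lies in $\Gamma(R[t,u])$, and
\[
g_1gv=gv+w(\alpha'f'+\beta'b')=gv+cw=v'.
\]
So $c^2\delta\in\mathfrak a\setminus\mathfrak m$.
\end{proof}

\begin{prop}\label{prop:transitive}
Suppose that $G$ satisfies \eqref{eq:large}, and let $S=R[t_1,\dots,t_\ell]$. Then every admissible vector over $S$ lies in the $\Gamma(S)$-orbit of $(0,1)$.
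\end{prop}

\begin{proof}
We use induction on $\ell$. Let $(p,b)$ be admissible. Apply Lemma~\ref{lem:general} to $S$ with $g=Gp$, and replace $p$ by $p+bq$. Let $J$ be the ideal generated by the entries of $Gp$. Since $J+(b)=S$, every point of $S/J$ has dimension less than $\ell$.

If $\ell=0$, then $J=S$, and \eqref{eq:moves} takes $(p,b)$ to $(p,1)$ and then to $(0,1)$. If $\ell>0$, then $\Spec S/J\to\mathbb A^\ell$ is not dominant, so $J$ contains a nonzero element of $\kk[t_1,\dots,t_\ell]$. After a linear change of these variables and scaling, that element is monic in $t_\ell$. Multiplying it by a high power of $t_\ell$ and adding it to $b$ makes $b$ monic of positive degree. By Lemma~\ref{lem:suslin} we may set $t_\ell=0$, and the inductive hypothesis applies.
\end{proof}

\subsection{Objects determined by their classes}

\begin{theo}\label{theo:cancel}
Let $d\ge1$ and $f=\sum a_{\mu,\nu}s_{\mu,\nu}$, where the sum is over the basis of $\fh(n,m)$. Assume one of the following:
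\begin{enumerate}[label=\textup{(\alph*)}]
\item $nm=0$ and all $a_{\mu,\nu}\ge1$;
\item $a_{\mu,\nu}\ge2$ in size $(n,m)$, and $a_{\mu,\nu}\ge d+2$ in all smaller sizes.
\end{enumerate}
Then every object of $\cH$ with class $f$ is isomorphic to $\bigoplus(\sQ^{\mu,\nu})^{\oplus a_{\mu,\nu}}$.
\end{theo}

\begin{proof}
Let $Y$ be this standard object, and suppose $[X]=f$. Both objects lie in $\cH_{n,m}$. We prove that $X\cong Y$ in $\cC_i$ by descending induction on $i$, starting where all of $\cH_{n,m}$ is zero.

Suppose $X\cong Y$ in $\cC_{i+1}$, and work in $\cC_i$ with $\sP=\sP_i$. By Lemma~\ref{lem:lift}, $X\oplus\sP^{\oplus a}\cong Y\oplus\sP^{\oplus a}$ for some $a$. Adding copies of $\sP$ to $Y$ preserves the hypotheses, so we may cancel one copy at a time. It thus suffices to show that every split monomorphism
\[
(p,b)\colon\sP\to Y\oplus\sP
\]
is carried to $(0,1)$ by an automorphism of $Y\oplus\sP$, for then its cokernel is $Y$.

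\emph{Case 1: $\sP$ has size $(n,m)$.} The summands of $Y$ of smaller size vanish in $\cC_i$, so we may take $G=\mm'\mm$ as in Lemma~\ref{lem:gram}. Let $\tilde\mm=\mm\oplus\id_\sP$ and $\tilde\mm'=\mm'\oplus\id_\sP$. By the factorization properties, $(p,b)=\tilde\mm v$ for an admissible vector $v$ over $B$. It is already defined and admissible over a polynomial ring in finitely many variables over $R$. By Proposition~\ref{prop:transitive}, some invertible $1+C\tilde G$ takes $v$ to $(0,1)$. Since $1+C\tilde\mm'\tilde\mm$ is invertible, so is $1+\tilde\mm C\tilde\mm'$. This is the required automorphism.

\emph{Case 2: $\sP$ has smaller size $(n',m')$.} Now (b) holds, and $Y$ has a summand
\[
\sU_{n',m'}\oplus\sP^{\oplus(d+1)}\oplus\sT\oplus\sT.
\]
Let $G_0$ be the matrix of Lemma~\ref{lem:gram} for $\sU_{n',m'}$. For each $N$ we obtain a Gram matrix of $Y$,
\[
G=\mm'\mm=G_0\oplus1_{d+1}\oplus Z_N\oplus Z_N.
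\]
By \eqref{eq:large} for $G_0$ and Lemma~\ref{lem:hankel}, we have $\rk\xi(G)>\dim\xi$ for every point $\xi$ of $B^{(N)}$.

Let $p_1,p_2\colon\sP\to\sT$ be the components of $p$ in the two copies of $\sT$. Apart from finitely many entries that do not depend on $N$, the entries of $\mm'p$ are $\pi x^jp_1$ and $\pi x^jp_2$ for $j<N$. By Lemma~\ref{lem:growth}, these lie in $B_\mu\otimes B_\nu\otimes\Pi_{N-1+C}$, where $\sP=\sQ^{\mu,\nu}$ and $C$ does not depend on $N$. So for large $N$, the element $b$ and all entries of $\mm'p$ lie in $B^{(N)}$.

Apply Lemma~\ref{lem:general} to $B^{(N)}$, with $\ell=0$ and $g=\mm'p$, and put $p'=p+\mm qb$. Then $b$ vanishes wherever $\mm'p'$ does. So a power of $b$ lies in the ideal $J=\Hom_{\cC_i}(Y,\sP)\circ p'$ of $B$. But $(p',b)$ is a split monomorphism, so $J+(b)=B$. Hence $J=B$. Triangular automorphisms of $Y\oplus\sP$ now take $(p,b)$ successively to $(p',b)$, $(p',1)$ and $(0,1)$.
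\end{proof}

\begin{cor}
Let $d\ge2$. For every $X\in\cH_{n,m}$, the following object is standard:
\[
X\oplus\sU_{n,m}^{\oplus2}\oplus\bigoplus_{r=1}^{\min\{n,m\}}\sU_{n-r,m-r}^{\oplus(d+2)}.
\]
\end{cor}

\begin{proof}
Combine Theorems~\ref{theo:cone} and~\ref{theo:cancel}.
\end{proof}

\begin{cor}\label{cor:serre}
Every finitely generated projective generator over $H_n[t_1,\dots,t_\ell]$ is induced from a representation of $S_n$.
\end{cor}

\begin{proof}
The category $\cH_{n,0}$ is equivalent to that of finitely generated projective right $H_n\otimes\Pi$-modules. Identify $t_j$ with $y_j$ and extend scalars. By Remark~\ref{rem:top}, all coefficients of the class of a generator are positive. Apply Theorem~\ref{theo:cancel}(a), and then set $y_j=0$ for $j>\ell$.
\end{proof}

\section{Failure of the Krull--Schmidt property}\label{sec:exotic}

In this section the level $d\ge1$ is arbitrary. We show that the hypothesis of Theorem~\ref{theo:cancel}(a) cannot be dropped at even one nonrectangular partition, however large the other coefficients are.

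\begin{theo}\label{theo:exotic}
Let $\kappa\vdash n$ be a partition that is not a rectangle, and let $a_\alpha\ge1$ for all $\alpha\vdash n$ other than $\kappa$. There are pairwise nonisomorphic objects $X_\tau$, $\tau\in\kk^\times$, such that
\[
X_\tau\oplus\sQ_+^\kappa\cong\bigoplus_{\alpha\ne\kappa}(\sQ_+^\alpha)^{\oplus a_\alpha}\oplus\sQ_+^\kappa.
\]
In particular, all of them have class $\sum_{\alpha\ne\kappa}a_\alpha s_\alpha^+$.
\end{theo}

\begin{proof}
Since $\End(\sQ_+^n)$ is a polynomial extension of $\Lambda=H'_n$, nonisomorphic projective $\Lambda$-modules give nonisomorphic objects of $\cH$. So we work with the right modules $P=e_\kappa\Lambda$ and $Y=\bigoplus_{\alpha\ne\kappa}(e_\alpha\Lambda)^{\oplus a_\alpha}$.

Extend $V_\kappa$ to $H_n$-modules $L^+$ and $L^-$ by
\[
x_i\mapsto\sum_{j<i}(j\ i)-c\qquad\text{and}\qquad x_i\mapsto c-\sum_{j>i}(i\ j),
\]
where $c$ is the mean content of the boxes of $\kappa$. In both cases $\sum_ix_i$ acts by zero. The element $x_n$ acts on $L^-$ by a scalar. It has more than one eigenvalue on $L^+$, because $\kappa$ has more than one removable box. So $L^+$ and $L^-$ are nonisomorphic simple $\Lambda$-modules.

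Let $J=\sum_{\alpha\ne\kappa}e_\kappa\Lambda e_\alpha\Lambda e_\kappa$. The ring $\End(P)/J$ is a quotient of $B'_\kappa$, and its points are the simple modules whose only constituent is $V_\kappa$. By Lemma~\ref{lem:constituents}, it is a finite-dimensional commutative algebra. The modules $L^\pm$ give two distinct $\kk$-valued points of it. So it has a unit acting by $\tau$ on $L^+(P)$ and by $1$ on $L^-(P)$. Lift this unit to $b\in\End(P)$.

Choose a finite-dimensional subspace $V\subseteq\Hom(P,Y)\oplus J$ that generates this module over $Z'_n$. For $q\in V$, put $v_q=(0,b)+q\colon P\to Y\oplus P$. We claim that some $v_q$ is a split monomorphism. Let $\Sigma\subseteq\Spec Z'_n\times V$ be the support of the cokernel of
\[
\Hom(Y\oplus P,P)\otimes\kk[V]\to\End(P)\otimes\kk[V],\qquad g\mapsto g\circ v_q.
\]
It is closed, and it suffices to prove that $\dim\Sigma<\dim V$.

At a point $(\chi,q)$ of $\Sigma$, the image of this map is a proper left ideal in the specialization of $\End(P)$ at $\chi$. It therefore kills a nonzero vector of $L(P)$, for some simple module $L$ with central character $\chi$. By the density theorem, $L(v_q)$ is not injective. There are finitely many $L$ with central character $\chi$, all defined over the algebraic closure of the field generated by $\chi(Z'_n)$. We must have $L(Y)\ne0$, since otherwise $L(v_q)=L(b)$ is invertible. The density theorem then shows that
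\[
K\otimes V\to\Hom_K\bigl(L(P),L(Y)\oplus L(P)\bigr)
\]
is surjective. So the $q$ for which $L(v_q)$ is not injective form a subvariety of codimension $\dim L(Y)+1$. By Lemma~\ref{lem:constituents}, $\dim L(Y)\ge\dim\chi$. Hence $\dim\Sigma<\dim V$, proving the claim.

Fix such a split monomorphism $v^\tau$, and let $X_\tau$ be its cokernel. If $X_\tau\cong X_{\tau'}$, there is an automorphism $g$ of $Y\oplus P$ with $gv^\tau=v^{\tau'}$. The spaces $L^\pm(Y\oplus P)$ are one dimensional, and $L^+(g)=\tau'/\tau$ while $L^-(g)=1$. By Lemma~\ref{lem:det}, $\tau=\tau'$.
\end{proof}

\begin{cor}
There are infinitely many nonisomorphic indecomposable objects $X$ with
\[
\sQ_+^3\cong X\oplus\sQ_+^{(2,1)}\oplus\sQ_+^{(2,1)}.
\]
In particular, $\cH^\lambda$ is not a Krull--Schmidt category for any $\lambda$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{theo:exotic} with $\kappa=(2,1)$ and $a_{(3)}=a_{(1^3)}=1$. By Remark~\ref{rem:top} and Corollary~\ref{cor:leading}, a nonzero object of $\cH_{3,0}$ has a nonzero class with nonnegative coefficients. So $\sQ_+^{(2,1)}$ is indecomposable, and a decomposable $X_\tau$ is the sum of two objects with classes $s_{(3)}^+$ and $s_{(1^3)}^+$. The first is $\sQ_+^{(3)}$, by Corollary~\ref{cor:leading} with $i=1$. Twisting by the automorphism $s_j\mapsto-s_j$, $x_j\mapsto-x_j$ of $H_3$ shows that the second is $\sQ_+^{(1^3)}$. Hence at most one $X_\tau$ is decomposable.
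\end{proof}

\section{Further directions}\label{sec:further}

\subsection{The range of cancellation}
We have not decided whether Theorem~\ref{theo:cancel} holds for $nm>0$ under the sole assumption that all coefficients are positive. The constant $2$ comes from the dimension of the Hankel rank loci. The dependence on $d$ comes from the bubbles $y_1,\dots,y_{d-1}$. The first undecided class is $s_{(1)}^+s_{(1)}^-+1$. It is also open whether each $\sQ^{\mu,\nu}$ is determined by its class.

\subsection{Effective classes in level one}
Theorem~\ref{theo:asymptotic} falls short of an exact description of the effective classes in Khovanov's category. One may ask whether it holds with $W=0$, and for an explicit list of the extremal functionals $\dim F$.

\begin{thebibliography}{BSW23}

\bibitem[Bas64]{Bas64}
H.~Bass. $K$-theory and stable algebra. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 22:5--60, 1964.

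\bibitem[Bru18]{Bru18}
J.~Brundan. On the definition of Heisenberg category. \emph{Algebr. Comb.}, 1(4):523--544, 2018. arXiv:1709.06589.

\bibitem[BSW23]{BSW23}
J.~Brundan, A.~Savage, and B.~Webster. The degenerate Heisenberg category and its Grothendieck ring. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.}, 56(5):1517--1563, 2023. arXiv:1812.03255.

\bibitem[CL12]{CL12}
S.~Cautis and A.~Licata. Heisenberg categorification and Hilbert schemes. \emph{Duke Math. J.}, 161(13):2469--2547, 2012.

\bibitem[CP01]{CP01}
V.~Chari and A.~Pressley. Weyl modules for classical and quantum affine algebras. \emph{Represent. Theory}, 5:191--223, 2001.

\bibitem[FKM]{FKM}
E.~Feigin, A.~Khoroshkin, and I.~Makedonskyi. Peter--Weyl, Howe and Schur--Weyl theorems for current groups. arXiv:1906.03290.

\bibitem[FMJ02]{FMJ02}
G.~Freudenburg and L.~Moser-Jauslin. A nonlinearizable action of $S_3$ on $\mathbb C^4$. \emph{Ann. Inst. Fourier}, 52(1):133--143, 2002.

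\bibitem[Gar78]{Gar78}
H.~Garland. The arithmetic theory of loop algebras. \emph{J. Algebra}, 53(2):480--551, 1978.

\bibitem[Kat17]{Kat17}
S.~Kato. An algebraic study of extension algebras. \emph{Amer. J. Math.}, 139(3):567--615, 2017.

\bibitem[Kho14]{Kho14}
M.~Khovanov. Heisenberg algebra and a graphical calculus. \emph{Fund. Math.}, 225(1):169--210, 2014.

\bibitem[Kle05]{Kle05}
A.~Kleshchev. \emph{Linear and projective representations of symmetric groups}. Cambridge University Press, 2005.

\bibitem[Lam06]{Lam06}
T.~Y. Lam. \emph{Serre's problem on projective modules}. Springer, 2006.

\bibitem[MP95]{MP95}
M.~Masuda and T.~Petrie. Stably trivial equivariant algebraic vector bundles. \emph{J. Amer. Math. Soc.}, 8(3):687--714, 1995.

\bibitem[MS18]{MS18}
M.~Mackaay and A.~Savage. Degenerate cyclotomic Hecke algebras and higher level Heisenberg categorification. \emph{J. Algebra}, 505:150--193, 2018. arXiv:1705.03066.

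\bibitem[Qui76]{Qui76}
D.~Quillen. Projective modules over polynomial rings. \emph{Invent. Math.}, 36:167--171, 1976.

\bibitem[RS17]{RS17}
D.~Rosso and A.~Savage. A general approach to Heisenberg categorification via wreath product algebras. \emph{Math. Z.}, 286(1--2):603--655, 2017.

\bibitem[Sch89]{Sch89}
G.~W. Schwarz. Exotic algebraic group actions. \emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 309(2):89--94, 1989.

\bibitem[Sus76]{Sus76}
A.~A. Suslin. Projective modules over polynomial rings are free. \emph{Dokl. Akad. Nauk SSSR}, 229(5):1063--1066, 1976.

\end{thebibliography}

\end{document}
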